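\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\chidp}{\chi'_{\mathrm{DP}}}

\title{\vspace{-1cm} On Shannon's theorem for correspondence edge coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $G$ be a multigraph, and suppose that for every two adjacent edges we are given a
  matching of forbidden pairs of colors. The correspondence chromatic index of $G$ is the
  least $k$ such that, whatever the matchings, the edges can be colored with $k$ colors
  without creating a forbidden pair. Bernshteyn and Kostochka conjectured that this parameter
  obeys Shannon's bound $\lfloor 3\Delta/2\rfloor$, where $\Delta$ is the maximum degree. In
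  this paper, we prove their conjecture for all sufficiently large $\Delta$. We also show that
  the bound can be lowered by a constant factor, unless some three vertices span almost
  $3\Delta/2$ edges.
\end{abstract}

\section{Introduction}

Let $G$ be a finite loopless multigraph with maximum degree $\Delta$, and call two distinct edges
\emph{adjacent}\/ if they have a common end. An edge has at most $2\Delta-2$ neighbors, so the
greedy algorithm properly colors the edges with $2\Delta-1$ colors. In 1949, Shannon \cite{Sh}
proved that $\lfloor 3\Delta/2\rfloor$ colors are enough. This is sharp, because three vertices
can span that many edges, any two of which are adjacent. Almost fifty years later, Borodin,
Kostochka and Woodall \cite{BKW} obtained the same bound for list coloring, building on Galvin's
theorem \cite{Ga} that lists of size $\Delta$ suffice in the bipartite case. Kahn \cite{Ka1, Ka2}
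showed that the list chromatic index is asymptotic to the chromatic index, first for simple graphs
and then for all multigraphs.

Dvo\v{r}\'ak and Postle \cite{DP} introduced a generalization of list coloring, known as
correspondence coloring or DP-coloring. Its edge version is defined as follows. A
\emph{$k$-correspondence}\/ on $G$ assigns to every ordered pair $(e,f)$ of adjacent edges a
permutation $\pi_{ef}$ of $[k]=\{1,\ldots,k\}$, with $\pi_{fe}=\pi_{ef}^{-1}$. A \emph{coloring}\/
is a map $\sigma:E(G)\to[k]$ such that $\sigma(f)\neq\pi_{ef}(\sigma(e))$ whenever $e$ and $f$ are
adjacent. The \emph{correspondence chromatic index}\/ $\chidp(G)$ is the least $k$ for which every
$k$-correspondence admits a coloring. Allowing partial matchings in place of permutations gives the
same number, since a partial matching can always be completed. In particular, every larger $k$ also
works, and $\chidp(G)$ is at least the list chromatic index. Note that two parallel edges carry a
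single permutation, so $\chidp(G)$ is the DP-chromatic number of the usual line graph of $G$.

Bernshteyn and Kostochka \cite{BK} found that Galvin's theorem does not survive in this setting:
every $\Delta$-regular simple graph with $\Delta\geq 2$ has $\chidp\geq\Delta+1$. So the proof of
the list version of Shannon's theorem is not available. Neither are arguments which exchange two
colors along a path, as colors no longer have a global meaning. Nevertheless, they conjectured that
$\chidp(G)\leq 3\Delta/2$ for every multigraph. For simple graphs of large degree this follows from
the work of Molloy and Postle \cite{MP}, who proved that $\chidp=(1+o(1))\Delta$ in that case (see
\cite{BDLP} for a version with local list sizes). Their theorem does not cover large edge
multiplicities, and it is only with such multiplicities that Shannon's bound can be attained. Our
first result settles the conjecture for all multigraphs of large maximum degree.

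\begin{theorem}
  \label{thm:main}
  There is a constant $\Delta_0$ such that every multigraph $G$ with maximum degree
  $\Delta\geq\Delta_0$ satisfies $\chidp(G)\leq\lfloor 3\Delta/2\rfloor$.
\end{theorem}

Most of the work goes into the following statement, which shows that a multigraph can come close to
this bound only if it nearly contains Shannon's example. It applies, for instance, to all bipartite
multigraphs.

\begin{theorem}
  \label{thm:main2}
  For every $\ep>0$ there is $\delta>0$ such that the following holds for all sufficiently large
  $\Delta$. If $G$ is a multigraph with maximum degree at most $\Delta$, in which every three
  vertices span at most $(3/2-\ep)\Delta$ edges, then $\chidp(G)\leq(3/2-\delta)\Delta$.
\end{theorem}

In Section \ref{sec:triangles} we show how to extend a coloring over three vertices which span many
edges, and deduce the first theorem from the second. Theorem \ref{thm:main2} is proved in Section
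\ref{sec:main}, and we close with a few open questions. Our constants are chosen for convenience,
and $\Delta$ is always assumed to be large.

We will use the following terminology. The set of all edges joining two given vertices is a
\emph{bundle}, and $\mu_e$ is the size of the bundle containing $e$. When the edge $e$ is fixed, we
abbreviate $\pi_{ef}(c)$ to $c_f$. In a partial coloring $\sigma$, a neighbor $f$ of $e$
\emph{blocks}\/ the color $c$ at $e$ if $\sigma(f)=c_f$. Thus every colored neighbor blocks exactly
one color at $e$. A color which is not blocked at $e$ is \emph{available}\/ there, and
$s_e=s_e(\sigma)$ is the number of available colors. These notions ignore the color of $e$ itself,
if it has one.

\section{Dense triangles}
\label{sec:triangles}

The edges spanned by three vertices are pairwise adjacent, and we color them last. A greedy coloring
can fail only for the final few of these edges. We will rescue them by arranging that some of their
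colors are blocked more than once.

\subsection{Extending a coloring}

\begin{lemma}
  \label{lem:triangle}
  Let $\ep_0=10^{-8}$ and $k=\lfloor 3\Delta/2\rfloor$. Let $G$ be a multigraph with maximum degree
  at most $\Delta$, equipped with a $k$-correspondence. If the vertices $u,v,w$ span
  $\tau\geq(3/2-\ep_0)\Delta$ edges, then every coloring of $G-\{u,v,w\}$ extends to $G$.
\end{lemma}

\noindent {\bf Proof.}\, Let $O_u,O_v,O_w$ be the sets of edges joining $u,v,w$, respectively, to
the rest of the multigraph, and let $O$ be their union. Then $|O|\leq 3\Delta-2\tau\leq
2\ep_0\Delta$. We may assume that $O_w$ is the largest of the three sets. Put $m=|O_u|+|O_v|\leq
2|O|/3$, so that
\begin{equation}
  \label{eq:room}
  k-\tau\ \geq\ \lfloor |O|/2\rfloor\ \geq\ 3m/4-1/2.
\end{equation}
Let $A$, $B$, $B'$ be the bundles on $uv$, $vw$, $uw$. Any two of them contain at most $\Delta$ edges
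together, so each has size at least $(1/2-\ep_0)\Delta$. The given coloring blocks no color on these
bundles, and it leaves at least $\Delta/2$ colors available at each edge of $O$.

The \emph{saving}\/ of an edge $e\in A$ is the number of its colored neighbors minus the number of
colors blocked at $e$. It cannot decrease as more edges are colored. Call $e$ \emph{safe}\/ if its
saving is at least $m/4$. Since $e$ has $\tau-1+m$ neighbors, (\ref{eq:room}) shows that at most
$\tau-1+3m/4<k$ colors will ever be blocked at a safe edge.

It suffices to color all of $O$ and part of $B\cup B'$ so that at least $m$ edges of $A$ are safe.
Indeed, we can then finish $B\cup B'$ greedily, since its edges have at most $\Delta+|O|<k$ neighbors
outside $A$. Next we set aside $m$ safe edges and color the rest of $A$, each edge of which has at
most $\tau-1<k$ colored neighbors in its turn. The safe edges are colored last. This already
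finishes the proof if $m=0$, so assume that $m>0$.

For $e\in A$ and a color $c$, call a pair $\{f,f'\}\subset B\cup B'$ \emph{open}\/ if it is legal to
give $f$ the color $c_f$ and $f'$ the color $c_{f'}$ at the same time. Let $n_e(c)$ be the number of
open pairs, and call $e$ \emph{loose}\/ if $\sum_c n_e(c)\geq 10^{-4}\Delta^3$.

First, suppose that at least half of the edges of $A$ are loose. Let each edge of $B\cup B'$,
independently with probability $1/10$, pick a uniformly random color, and cancel all picks which
conflict with another one. Fix a loose $e$, a color $c$ and an open pair $\{f,f'\}$. With probability
at least
\begin{displaymath}
  \left(\frac{1}{10k}\right)^2\left(1-\frac{3\Delta}{10k}\right)\ \geq\ \frac{1}{300\Delta^2},
\end{displaymath}
the edges $f,f'$ pick $c_f,c_{f'}$, while no other pick conflicts with these or blocks $c$ at $e$.
For a given $c$ these events are disjoint, and each of them makes $c$ blocked twice. So the expected
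saving of $e$ is at least $3\cdot 10^{-7}\Delta$. The saving is at most $\Delta$, and therefore it
exceeds $10^{-7}\Delta\geq m$ with probability at least $2\cdot 10^{-7}$. Hence the expected number
of safe edges is at least $4\cdot 10^{-8}\Delta$. With probability $1-o(1)$ there are at most
$\Delta/4$ picks, so some outcome has at most $\Delta/4$ picks and at least $2\ep_0\Delta\geq m$ safe
edges. We can then color $O$ greedily.

Now suppose that at least half of the edges of $A$ are not loose. Color first $O$ and then $B\cup
B'$, one edge at a time in a fixed order, always choosing uniformly among the available colors. There
are at least $\Delta/3$ choices at each step. So, conditioned on the past, an available color is
chosen with probability between $1/k$ and $3/\Delta$.

Fix an edge $e\in A$ which is not loose and an edge $g\in O_u$, and let $c$ be the random color that
$g$ blocks at $e$. Then $\E[n_e(c)]\leq 3\cdot 10^{-4}\Delta^2$. For $f\in B$, let $D_f$ be the event
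that $c_f$ is blocked at $f$ by an edge of $O$, or by an edge $f'$ such that $\{f,f'\}$ is open for
$c$. A neighbor $g'\in O$ of $f$ is different from $g$, and it blocks $c_f$ only if the later of
$g,g'$ receives one particular color, determined by the color of the earlier one. Similarly, once $O$
is colored, an edge $f'$ must receive one particular color in order to block $c_f$. Thus
\begin{displaymath}
  \sum_{f\in B}\mathbb{P}[D_f]\ \leq\ \frac{3}{\Delta}\big(|B||O|+2\E[n_e(c)]\big)\ <\ 0.002\Delta.
\end{displaymath}
If $\{f,f'\}$ is not open and $f'$ blocks $c_f$ at $f$, then $f'$ has the color $c_{f'}$, and so it
also blocks $c$ at $e$. Hence, when we reach $f$, either $c$ is already blocked at $e$ by an edge of
$B\cup B'$, or $D_f$ holds, or $c_f$ is available at $f$. Let $f_i$ be the $i$-th edge of $B$, and let
$q_i$ be the probability that no edge of $B\cup B'$ blocks $c$ at $e$ just after $f_i$ is colored.
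With $q_0=1$, we have shown that $q_i\leq(1-1/k)q_{i-1}+\mathbb{P}[D_{f_i}]/k$, and therefore
\begin{displaymath}
  q_{|B|}\ \leq\ e^{-|B|/k}+0.002\Delta/k\ <\ 0.72.
\end{displaymath}
The same argument applies to $g\in O_v$, with $B'$ in place of $B$.

Let $X$ count the edges $g\in O_u\cup O_v$ whose blocked color at $e$ is also blocked by an edge of
$B\cup B'$. The saving of $e$ is at least $X$. Since $X\leq m$ and $\E[X]\geq 0.28m$, the edge $e$ is
safe with probability at least $0.04$. So some outcome has at least $0.02|A|\geq m$ safe edges, as
required. \hfill $\Box$

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that some $\lfloor 3\Delta/2\rfloor$-correspondence on $G$ admits no coloring, and pass to an
uncolorable subgraph with as few edges as possible. By Lemma \ref{lem:triangle}, every three of its
vertices span fewer than $(3/2-\ep_0)\Delta$ edges. This contradicts Theorem \ref{thm:main2}.
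\hfill $\Box$

\section{Multigraphs without dense triangles}
\label{sec:main}

We now turn to Theorem \ref{thm:main2}. Its proof has three steps, in which $\theta$ is a small
constant.
\begin{enumerate}
\item Set aside a subgraph $R$ with maximum degree at most about $\theta\Delta$, giving preference to
  edges of low multiplicity.
\item Color $G-R$ so that every edge of $R$ still has $1.05\theta\Delta$ available colors. This is
  done by counting weighted colorings.
\item Color $R$ by the semi-random method.
\end{enumerate}
The gain comes from the difference between the last two steps. The counting argument handles all
multiplicities, but it spends $3/2$ colors per unit of degree. The semi-random method spends little
more than one color per unit of degree on edges of low multiplicity.

\subsection{Probabilistic tools}

Besides the Chernoff bound, we need the following standard results (see, e.g., \cite{AS, BLM}).

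\begin{theorem}
  (Lov\'asz Local Lemma) Consider finitely many events, each of which has probability at most $p$ and
  is mutually independent of all but at most $d$ others. If $ep(d+1)\leq 1$, then with positive
  probability none of them occurs.
\end{theorem}

\begin{theorem}
  Let $X$ be a function of finitely many independent random variables.
  \begin{description}
  \item[\hspace{12pt}\textbf{(i)}] (Bounded differences) If changing the $i$-th variable changes $X$ by
    at most $d_i$, then $\mathbb{P}\big[|X-\E X|\geq a\big]\leq 2\exp\big(-2a^2/\sum d_i^2\big)$.
  \item[\hspace{12pt}\textbf{(ii)}] (Efron--Stein) If $X^{(i)}$ is obtained by resampling the $i$-th
    variable, then $\mathrm{Var}[X]\leq\frac12\sum_i\E\big[(X-X^{(i)})^2\big]$.
  \end{description}
\end{theorem}

\begin{proposition}
  \label{prop:split}
  Let $H$ be a multigraph with maximum degree at most $d$, where $d$ is large, whose edges are marked
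  light or heavy. Place each edge independently, according to any distribution, into one of at most $d$
  classes. Then with positive probability, for every class, the number of its edges in each bundle and
  the numbers of its light and heavy edges at each vertex are all within $d^{2/3}$ of their
  expectations.
\end{proposition}

\noindent {\bf Proof.}\, Each requirement fails with probability at most $2\exp(-2d^{1/3})$, and
shares variables with $O(d^3)$ others. So the Local Lemma applies. \hfill $\Box$

\subsection{Proof of Theorem \ref{thm:main2}}
\label{sec:setup}

The third step of our plan is the following lemma, whose proof is given in Section
\ref{sec:remaining}.

\begin{lemma}
  \label{lem:nibble}
  There is $\gamma_0>0$ such that the following holds for all large integers $q$. Let $H$ be a
  multigraph with a correspondence, whose edges are marked light or heavy. Suppose that no bundle has
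  more than $\gamma_0q$ light edges, and that the numbers $\ell_u$ and $h_u$ of light and heavy edges
  at each vertex $u$ satisfy
  \begin{displaymath}
    h_u\leq 0.24q,\qquad \ell_u+2h_u\leq 0.96q.
  \end{displaymath}
  If every edge is given a list of $q$ colors, then $H$ has a coloring from these lists.
\end{lemma}

We may assume that $\ep\leq 1/100$. Define
\begin{displaymath}
  \gamma=\min\{\gamma_0,\ep\},\qquad \eta=\frac{\ep}{100},\qquad \zeta=\frac{\gamma}{1000},\qquad
  \theta=\frac{\eta\zeta}{5},\qquad \delta=\frac{\theta}{1000},
\end{displaymath}
and let $k=\lfloor(3/2-\delta)\Delta\rfloor$. Unless stated otherwise, asymptotic notation refers to
$\Delta\to\infty$ with $\ep$ fixed, and is uniform in everything else. Suppose that $G$, together with
a $k$-correspondence, is a counterexample with as few edges as possible. Every edge $e$ then has at
least $k$ neighbors. It also has at most $2\Delta-\mu_e-1$, so
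\begin{equation}
  \label{eq:mult}
  \mu_e\ \leq\ (1/2+\delta)\Delta.
\end{equation}

Call an edge \emph{light}\/ if $\mu_e\leq\gamma\Delta$, and \emph{heavy}\/ otherwise. Call a vertex
\emph{thin}\/ if it meets at most $\Delta/100$ heavy edges, and \emph{thick}\/ otherwise. Put each
light edge into $R$ with probability $\theta$, and each heavy edge with probability $\theta/4$. By
Proposition \ref{prop:split}, we can fix an outcome with the following properties.
\begin{description}
\item[(R1)] $R$ satisfies the hypotheses of Lemma \ref{lem:nibble} on degrees and bundles, with
  $q=\lceil 1.05\theta\Delta\rceil$.
\item[(R2)] Every vertex $u$ has degree at most $(1-\theta_u+o(1))\Delta$ in $G-R$, where
  $\theta_u=0.99\theta$ if $u$ is thin, and $\theta_u=0.25\theta$ if $u$ is thick.
\item[(R3)] A bundle of size $\mu$ has at least $(1-\theta)\mu-o(\Delta)$ edges outside $R$.
\end{description}

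\begin{lemma}
  \label{lem:count}
  There is a coloring of $G-R$ in which $s_g\geq q$ for every $g\in R$.
\end{lemma}

We prove this in Section \ref{sec:remaining} as well. By (R1) and Lemma \ref{lem:nibble}, such a
coloring extends to all of $G$. This contradiction proves Theorem \ref{thm:main2}, subject to the two
lemmas. \hfill $\Box$

\subsection{Properties of random colorings}
\label{sec:typical}

To prove Lemma \ref{lem:count}, we add the edges one at a time and bound from below the factor by
which the number of colorings grows. This kind of induction is due to Rosenfeld \cite{Ro}, and was
applied to vertex coloring of sparse graphs in \cite{HP, BBCK}. In our version the edges of $R$ are
not colored. Instead, each of them imposes a smooth penalty when it has too few available colors.

Write $y_+=\max\{y,0\}$, and let
\begin{displaymath}
  t=1.1\theta\Delta,\qquad t_e=t\left(1+\frac{\mu_e}{2\Delta}\right),\qquad
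  \psi(s)=\begin{cases}\exp\big(-(t-s)_+^2/\Delta^{3/2}\big)&\text{if $s\geq q$,}\\
    0&\text{if $s<q$.}\end{cases}
\end{displaymath}
Note that $\psi$ is nondecreasing. For $F\subset E(G)$ and a partial coloring $\sigma$, define the
weight $w_F(\sigma)=\prod_{g\in F\cap R}\psi(s_g(\sigma))$. Let $Z(F)$ be the sum of $w_F(\sigma)$
over all colorings $\sigma$ of $F\setminus R$, so that $Z(\emptyset)=1$. We will show by induction on
$|F|$ that for all $e\notin F$,
\begin{equation}
  \label{eq:ratio}
  Z(F\cup\{e\})\geq z_eZ(F),\qquad\text{where}\qquad
  z_e=\begin{cases}1-\Delta^{-3}&\text{if $e\in R$,}\\
    (1-\Delta^{-1/9})\,t_e&\text{if $e\notin R$.}\end{cases}
\end{equation}
This gives $Z(E(G))>0$, which is exactly Lemma \ref{lem:count}.

Fix $F$ and an edge $e=uv\notin F$, and assume (\ref{eq:ratio}) for all smaller sets. Then $Z(F)>0$,
and
\begin{equation}
  \label{eq:remove}
  \frac{Z(F\setminus X)}{Z(F)}\ \leq\ \prod_{f\in X}\frac{1}{z_f}\qquad\text{for all $X\subset F$.}
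\end{equation}
Let $\mathbb{P}_F$ be the probability measure $w_F/Z(F)$ on the colorings of $F\setminus R$. Let $N$ be
the set of neighbors of $e$ in $F\setminus R$, and let $T$ be the set of edges of $F\cap R$ which are
adjacent to $e$ or to an edge of $N$. Then $|N|\leq 2\Delta$ and $|T|\leq 3\Delta^2$. For $f\in N$, put
\begin{displaymath}
  \omega_f=\frac{t}{\Delta s_f}\quad\text{if $s_f\geq\Delta^{3/4}$},\qquad
  \omega_f=0\quad\text{otherwise.}
\end{displaymath}

\begin{lemma}
  \label{lem:typical}
  With $\mathbb{P}_F$-probability at least $1-3\exp(-\Delta^{1/4})$, the following hold.
  \begin{description}
  \item[\hspace{12pt}\textbf{(i)}] The quantity $U=\Delta^{-3/2}\sum_{g\in T}(t-s_g)_+^2$ is at most
    $\Delta^{1/4}$.
  \item[\hspace{12pt}\textbf{(ii)}] At most $\Delta^{4/5}$ edges $f\in N$ have $s_f<\Delta^{3/4}$.
  \item[\hspace{12pt}\textbf{(iii)}] If $Q$ is the set of edges of $N$ at $u$, or at $v$, or in one
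    bundle, then
    \begin{displaymath}
      \sum_{f\in Q}\omega_f\ \leq\ \sum_{f\in Q}\frac{t}{\Delta t_f}+\Delta^{-1/10}.
    \end{displaymath}
  \end{description}
\end{lemma}

\noindent {\bf Proof.}\, A coloring of positive weight has $w_F\exp(U)=w_{F\setminus T}$. So
(\ref{eq:remove}) gives $\E_F[\exp(U)]\leq(1-\Delta^{-3})^{-3\Delta^2}\leq 2$, and (i) fails with
probability at most $2\exp(-\Delta^{1/4})$.

Let $r=\lceil\sqrt{\Delta}\rceil$, and let $X\subset N$ have size $r$. Fix a coloring of
$F\setminus(R\cup X)$, and try to extend it to $X$ one edge at a time, choosing uniformly among the
available colors. An extension $\sigma$ is produced with probability at least $\prod_{f\in
X}(s_f(\sigma)+r)^{-1}$, because uncoloring $r$ edges frees at most $r$ colors at $f$. So the sum of
these products over all extensions is at most $1$. Also, uncoloring $X$ does not decrease the weight.
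By (\ref{eq:remove}),
\begin{equation}
  \label{eq:moment}
  \E_F\Big[\prod_{f\in X}\frac{1}{s_f+r}\Big]\ \leq\ \frac{Z(F\setminus X)}{Z(F)}
  \ \leq\ \prod_{f\in X}\frac{1}{z_f}.
\end{equation}

We convert this into tail bounds by the method of \cite{SSS}. If numbers $y_f\in[0,b]$ have sum $Y$,
then the sum of $y_{f_1}\cdots y_{f_r}$ over all sequences of $r$ distinct indices is at least
$(Y-rb)_+^r$. For (ii), let $y_f$ be the indicator of $s_f<\Delta^{3/4}$, which is at most
$(\Delta^{3/4}+r)/(s_f+r)$. Then (\ref{eq:moment}) gives
$\E_F[(Y-r)_+^r]\leq\big(O(\Delta^{3/4})\big)^r$, so (ii) fails with probability at most $2^{-r}$.

For (iii), let $y_f=1/(s_f+r)$ if $f\in Q$ and $s_f\geq\Delta^{3/4}$, and let $y_f=0$ otherwise. Now
$\E_F[(Y-r\Delta^{-3/4})_+^r]\leq\big(\sum_{f\in Q}1/z_f\big)^r$. So, except with probability at most
$(1+\Delta^{-1/8})^{-r}=\exp(-\Omega(\Delta^{3/8}))$, we have
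\begin{displaymath}
  Y\ \leq\ (1+\Delta^{-1/8})\sum_{f\in Q}\frac{1}{z_f}+r\Delta^{-3/4}.
\end{displaymath}
Since $\omega_f\leq(1+r\Delta^{-3/4})\,ty_f/\Delta$ and $|Q|\leq\Delta$, this gives (iii) with an error
term of $O(\Delta^{-1/9})$. A union bound over the at most $2\Delta+2$ sets $Q$ completes the proof.
\hfill $\Box$

\begin{lemma}
  \label{lem:stable}
  Let $\sigma$ be a coloring of $F\setminus R$ with $U\leq\Delta^{1/4}$. If $\sigma'$ is obtained by
  coloring $e$, or by recoloring at most two edges of $N$, then
  $w_F(\sigma')\geq(1-O(\Delta^{-1/8}))\,w_F(\sigma)$.
\end{lemma}

\noindent {\bf Proof.}\, At most $4\Delta$ edges $g\in F\cap R$ are affected. They all lie in $T$, and
each loses at most two available colors. The numbers $x_g=(t-s_g(\sigma))_+$ satisfy $\sum
x_g^2\leq\Delta^{7/4}$. Hence $x_g\leq\Delta^{7/8}$, so $s_g$ stays above $q$. By the Cauchy--Schwarz
inequality, the sum of $x_g$ over the affected edges is at most $2\Delta^{11/8}$. Therefore $U$ grows
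by at most $\Delta^{-3/2}\sum(4x_g+4)=O(\Delta^{-1/8})$. \hfill $\Box$

\vspace{0.35cm}

Our last property uses the structure of the multigraph. Given $\sigma$ and a color $c$ available at
$e$, let $N_c$ be the set of edges $f\in N$ at which $c_f$ is available. Let $m$ be the sum of
$\omega_f$ over the edges of $N_c$ parallel to $e$. For a vertex $z\neq u,v$, let $a_z$ and $b_z$ be
the sums of $\omega_f$ over the edges of $N_c$ which join $z$ to $u$ and to $v$, respectively. Put
\begin{displaymath}
  a=\sum_z a_z,\qquad b=\sum_z b_z,\qquad P=\sum_{y\neq z}a_yb_z.
\end{displaymath}
Thus $P$ is the sum of $\omega_f\omega_g$ over the pairs of nonadjacent edges $f,g\in N_c$. Let
$\zeta_u=0$ if $u$ is thin and $\zeta_u=\zeta$ if $u$ is thick, and define $\zeta_v$ likewise. Finally,
let
\begin{displaymath}
  x=\frac{\mu_e}{\Delta},\qquad W=1+(1-3\theta)x,\qquad S=\frac{W-0.99\theta}{1+x/2}.
\end{displaymath}

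\begin{lemma}
  \label{lem:local}
  Suppose that $\sigma$ satisfies part (iii) of Lemma \ref{lem:typical}, and that $c$ is available at
  $e$.
  \begin{description}
  \item[\hspace{12pt}\textbf{(i)}] We have $m+(1+\zeta_u)a+(1+\zeta_v)b\leq S+2P/\eta+o(1)$.
  \item[\hspace{12pt}\textbf{(ii)}] If both $u$ and $v$ are thin, then $m+a+b\leq S+1.2P+o(1)$.
  \end{description}
\end{lemma}

\noindent {\bf Proof.}\, By symmetry we may assume that $a\geq b$. Note that $S\geq 1-0.99\theta$. If
$u$ is thin, then (R2) gives $m+a\leq 1-0.99\theta+o(1)$. If $u$ is thick, then $m+a\leq
1-\gamma/300+o(1)$, since every heavy edge has $t/t_f\leq 1-\gamma/3$. In both cases,
\begin{equation}
  \label{eq:star}
  m+(1+\zeta_u)a\ \leq\ S+o(1).
\end{equation}

A bundle of size $y\Delta$ contributes at most $y/(1+y/2)+o(1)$ to our sums. Let $z\neq u,v$ be a vertex
which sends $\lambda\Delta$ edges of $G$ to $\{u,v\}$. By concavity,
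$a_z+b_z\leq\lambda/(1+\lambda/4)+o(1)$. We know that $\lambda\leq 1$ and $x+\lambda\leq 3/2-\ep$, and
that $x\leq 1/2+\delta$ by (\ref{eq:mult}). If $\lambda\leq 1-\ep/2$, then $\lambda/(1+\lambda/4)\leq
0.8-0.32\ep$ and $1/(1+x/2)\geq 0.8-\delta$. Otherwise $x\leq 1/2-\ep/2$, so $\lambda/(1+\lambda/4)\leq
0.8$ and $1/(1+x/2)\geq 0.8+0.16\ep$. Either way,
\begin{equation}
  \label{eq:tri}
  m+a_z+b_z\ \leq\ \frac{1+x}{1+x/2}-\frac{\ep}{7}\ \leq\ S+3\theta-\frac{\ep}{7}.
\end{equation}

If $a<2\eta$, then the left side of (i) is at most $m+5\eta<S$. Otherwise, choose $z$ with $a_z$
maximal, and observe that $P\geq(a-a_z)b$ and $P\geq a_z(b-b_z)$. If $a-a_z\geq\eta$, then $b\leq
P/\eta$, and (i) follows from (\ref{eq:star}). In the remaining case $a-a_z<\eta\leq a_z$, so
$b-b_z\leq P/\eta$. The left side of (i) is then at most $m+a_z+b_z+\eta+P/\eta+2\zeta$, and (i) follows
from (\ref{eq:tri}), as $\eta+2\zeta+3\theta<\ep/7$.

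For (ii), every bundle at the thin vertex $u$ has size at most $\Delta/100$. So $m$ and all $a_z$ are
at most $0.011$, and $P\geq(a-0.011)b$. If $a\geq 0.85$, then $b\leq 1.2P$ and we are done by
(\ref{eq:star}). Suppose that $a<0.85$. The function $a+b-1.2(a-0.011)b$ is linear in $b\in[0,a]$, and
its values at the two ends are $a<0.85$ and $2.0132a-1.2a^2<0.85$. Hence $m+a+b-1.2P<0.87<S$.
\hfill $\Box$

\subsection{Proofs of remaining lemmas}
\label{sec:remaining}

\noindent {\bf Proof of Lemma \ref{lem:count}.}\, We keep the notation of Section \ref{sec:typical}.
It is enough to show that
\begin{equation}
  \label{eq:tail}
  \mathbb{P}_F[s_e<t_e]\ \leq\ \Delta^{-3}.
\end{equation}
Indeed, if $e\in R$, then $Z(F\cup\{e\})/Z(F)=\E_F[\psi(s_e)]\geq 1-\Delta^{-3}$. If $e\notin R$, then
every coloring with $s_e\geq t_e$ and $U\leq\Delta^{1/4}$ extends to $e$ in at least $t_e$ ways, and
Lemmas \ref{lem:typical} and \ref{lem:stable} give $Z(F\cup\{e\})/Z(F)\geq(1-O(\Delta^{-1/8}))t_e$. In
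both cases we obtain (\ref{eq:ratio}).

To prove (\ref{eq:tail}), we compare the colors at $e$ which are blocked zero, one and two times. A
similar comparison for independent sets gives the fractional version of Reed's conjecture
\cite[Chapter 21]{MR}. Suppose that (\ref{eq:tail}) fails, and let $\nu$ be the probability measure on
the colorings of $F\setminus R$ which is proportional to
\begin{displaymath}
  \mathbb{P}_F[\sigma]\cdot\exp\big(-\Delta^{-1/4}(s_e(\sigma)-t_e)_+\big).
\end{displaymath}
By our assumption, these numbers add up to at least $\Delta^{-3}$. Call $\sigma$ \emph{typical}\/ if it
has the three properties in Lemma \ref{lem:typical}, and also $s_e\leq t_e+\sqrt{\Delta}$. Then
$\sigma$ fails to be typical with $\nu$-probability at most $4\Delta^3\exp(-\Delta^{1/4})$. For a
random variable $X$, write $\langle X\rangle$ for the sum of $\nu(\sigma)X(\sigma)$ over all typical
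$\sigma$. If $X$ is bounded by a polynomial in $\Delta$, this differs from its full expectation by
$o(1)$. By Lemma \ref{lem:stable}, if $\sigma'$ is obtained from a typical $\sigma$ by recoloring at
most two edges of $N$, then
\begin{equation}
  \label{eq:switch}
  \nu(\sigma')\ \geq\ (1-o(1))\,\nu(\sigma).
\end{equation}

Let $n_1$ be the number of colors at $e$ which are blocked by exactly one edge. Among these, let $n_u$
count the colors whose blocking edge meets $u$ but not $v$, and define $n_v$ symmetrically. Let $n_2$
be the number of colors which are blocked by exactly two edges, these two being nonadjacent. Each edge
of $N$ blocks one color, and $k-s_e$ colors are blocked in all. Therefore
\begin{equation}
  \label{eq:counts}
  n_1\geq 2(k-s_e)-|N|,\qquad n_2\leq|N|-(k-s_e),\qquad n_2+n_1-n_v\leq\Delta,
\end{equation}
where the last inequality counts distinct colors that are blocked by edges at $u$. By (R2) and (R3),
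$|N|/\Delta\leq 2-\theta_u-\theta_v-(1-\theta)x+o(1)$. A typical coloring has $s_e/\Delta\leq
1.1\theta(1+x/2)+o(1)$, so for such a coloring (\ref{eq:counts}) yields
\begin{equation}
  \label{eq:lower}
  \frac{n_1}{\Delta}\geq W+\theta_u+\theta_v-2.21\theta\geq 1-2\theta,\qquad
  \frac{n_2}{\Delta}\leq 0.51,\qquad \frac{n_2}{\Delta}\leq\frac{n_v}{\Delta}+2\theta.
\end{equation}

We now perform two switchings. First, let $\sigma$ be typical, and suppose that $c$ is blocked at $e$
only by the edge $f$, where $s_f\geq\Delta^{3/4}$. Recolor $f$ with any of its other $s_f-1$ available
colors. In the resulting coloring $\sigma'$, the color $c$ is available at $e$, the edge $f$ belongs to
$N_c$, and $s_f$ is unchanged. The triple $(\sigma',c,f)$ determines $\sigma$, and by
(\ref{eq:switch}),
\begin{displaymath}
  \nu(\sigma)\ \leq\ (1+o(1))\sum_{\sigma'}\frac{\nu(\sigma')}{s_f}
  \ =\ (1+o(1))\,\frac{\Delta}{t}\sum_{\sigma'}\nu(\sigma')\,\omega_f.
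\end{displaymath}
Multiply this by $1+\zeta_u$ if $f$ meets only $u$, and by $1+\zeta_v$ if it meets only $v$. Then sum
over all $\sigma$ and $c$. The colors omitted because $s_f<\Delta^{3/4}$ number at most $\Delta^{4/5}$
for each $\sigma$, so we get
\begin{equation}
  \label{eq:one}
  \frac{\langle n_1+\zeta_un_u+\zeta_vn_v\rangle}{\Delta}\ \leq\
  \frac1t\Big\langle\sum_c\big(m+(1+\zeta_u)a+(1+\zeta_v)b\big)\Big\rangle+o(1).
\end{equation}
Here and below, $c$ runs over the colors available at $e$.

Second, let $\sigma$ be typical, let $c$ be available at $e$, and let $f,g\in N_c$ be nonadjacent.
Giving these edges the colors $c_f$ and $c_g$ produces a coloring $\sigma'$, in which $c$ is one of the
colors counted by $n_2$. The sets of colors available at $f$ and at $g$ do not change. The pair
$(\sigma',c)$ determines $\{f,g\}$, and arises from at most $s_fs_g$ colorings $\sigma$. Since
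$\omega_f\omega_g\leq t^2/(\Delta^2s_fs_g)$, it follows from (\ref{eq:switch}) that
\begin{equation}
  \label{eq:two}
  \frac1t\Big\langle\sum_cP\Big\rangle\ \leq\ 1.1\theta\,\frac{\langle n_2\rangle}{\Delta}+o(1).
\end{equation}
Note also that a typical coloring has $\frac1t\sum_cS=s_eS/t\leq W-0.99\theta+o(1)$.

Suppose that $u$ and $v$ are both thin. Combining (\ref{eq:lower}), (\ref{eq:one}) and (\ref{eq:two})
with Lemma \ref{lem:local}(ii), we obtain
\begin{displaymath}
  W-0.23\theta\ \leq\ W-0.99\theta+1.2\cdot 1.1\theta\cdot 0.51+o(1)\ <\ W-0.31\theta,
\end{displaymath}
which is impossible. So we may assume by symmetry that $v$ is thick. Since $2.2\theta/\eta\leq\zeta/2$,
Lemma \ref{lem:local}(i) together with (\ref{eq:one}) and (\ref{eq:two}) gives
\begin{displaymath}
  \frac{\langle n_1+\zeta_un_u+\zeta n_v\rangle}{\Delta}\ \leq\
  W-0.99\theta+\frac{\zeta}{2}\cdot\frac{\langle n_2\rangle}{\Delta}+o(1).
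\end{displaymath}
Substituting the first and last bounds from (\ref{eq:lower}), and using $\zeta<0.01$, we arrive at
\begin{displaymath}
  \theta_u+\theta_v+\frac{\langle\zeta_un_u+\zeta n_v/2\rangle}{\Delta}\ \leq\ 1.23\theta.
\end{displaymath}
If $u$ is thin, then $\theta_u+\theta_v=1.24\theta$, a contradiction. If $u$ is thick, then we use that
$n_u+n_v\geq n_1-\mu_e\geq 0.4\Delta$ in every typical coloring. The left side is then at least
$0.2\zeta-o(1)>1.23\theta$, which is again a contradiction. This proves (\ref{eq:tail}) and completes
the induction. \hfill $\Box$

\vspace{0.35cm}

It remains to prove Lemma \ref{lem:nibble}. We use the wasteful coloring procedure with equalizing coin
flips (see \cite{MR}). For correspondence edge coloring this approach was developed in \cite{MP}, and
lists of unequal sizes were treated in \cite{BDLP}. Here we must also accommodate parallel edges.

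\vspace{0.35cm}

\noindent {\bf Proof of Lemma \ref{lem:nibble}.}\, In this proof, $o(1)$ denotes a quantity which tends
to zero as $\gamma_0\to 0$ and $q\to\infty$. Let $M=10^8$. By Proposition \ref{prop:split}, we can
divide the heavy edges into batches $E_1,\ldots,E_M$ and the light edges into batches
$E_{M+1},\ldots,E_{2M}$, so that each vertex $u$ meets at most $h_u/M+o(q)$ edges of each heavy batch
and at most $\ell_u/M+o(q)$ edges of each light batch. In particular, it meets at most $q/M$ edges of
any batch. Define $p_0(u)=1$ and
\begin{displaymath}
  p_{i-1}(u)-p_i(u)=\begin{cases}(2h_u/q+0.005)/M&\text{if $1\leq i\leq M$,}\\
    (\ell_u/q+0.005)/M&\text{if $M<i\leq 2M$.}\end{cases}
\end{displaymath}
Our hypotheses imply that $p_M(u)\geq 1/2$ and $p_{2M}(u)\geq 0.03$.

In round $i$ we try to color $E_i$. Each uncolored edge $e$ keeps a sublist $L_e$ of its original list,
consisting of available colors. We maintain the following properties after round $i$; they clearly hold
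for $i=0$.
\begin{description}
\item[(a)] Every uncolored edge $e=uv$ has $|L_e|\geq(1-o(1))\,q\,p_i(u)p_i(v)\geq q/2000$.
\item[(b)] Let $e$ be uncolored, $c\in L_e$, let $u$ be an end of $e$, and let $E_j$ be a light batch
  with $j>i$. Then the sum of $1/p_i(w)$ over all edges $f=uw\in E_j\setminus\{e\}$ with $c_f\in L_f$ is
  at most $\ell_u/M+o(q)$.
\item[(c)] Every vertex meets at most $5000iq/M^2$ uncolored edges of $E_1\cup\ldots\cup E_i$.
\end{description}
After the last round, each uncolored edge has at most $q/5000$ uncolored neighbors by (c). So by (a) we
can finish greedily.

Suppose that the properties hold after round $i-1$. Let every $f\in E_i$ independently pick a uniformly
random color from $L_f$. Order the batch, and let $f$ keep its pick unless it conflicts with the pick of
an earlier edge. Consider an uncolored edge $e$, a color $c\in L_e$ and an end $u$ of $e$. The
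probability that $c$ is blocked by a pick at $u$ is at most
\begin{displaymath}
  \sum_f\frac{1}{|L_f|}\ \leq\ \frac{1+o(1)}{q\,p_{i-1}(u)}\sum_f\frac{1}{p_{i-1}(w)}
  \ \leq\ 1-\frac{p_i(u)}{p_{i-1}(u)},
\end{displaymath}
where the sums are over $f=uw\in E_i\setminus\{e\}$ with $c_f\in L_f$. The last step uses
$p_{i-1}(w)\geq 1/2$ if the batch is heavy, and (b) if it is light. We \emph{discard $c$ at $u$}\/ if it
is blocked by a pick at $u$, whether or not that pick is kept. We also discard it at $u$ if an
independent coin for $(e,c,u)$ shows heads. The bias is chosen so that $c$ escapes being discarded at
$u$ with probability exactly $p_i(u)/p_{i-1}(u)$. All colors discarded at either end are removed from
$L_e$.

The two events that $c$ escapes at $u$ and at $v$ are intersections of independent events, with only
those for the edges parallel to $e$ in common. So the probability of both is at least the product of
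their probabilities. The new size of $L_e$ depends on $O(q)$ picks and coins, each of which changes it
by at most one. By the bounded differences inequality, (a) holds for $e$ with probability
$1-\exp(-\Omega(\sqrt q))$.

Conditioned on all earlier picks, an edge of $E_i$ loses its pick with probability at most
$(2q/M)/(q/2000)=4000/M$. So the number of such edges at a given vertex is dominated by a binomial
variable with mean at most $4000q/M^2$. By the Chernoff bound, (c) holds at this vertex with
probability $1-\exp(-\Omega(q))$.

For (b), fix $e$, $u$ and $j$. For each $c$ in the old list $L_e$, let $X_c$ be the sum of $1/p_i(w)$
over the edges $f=uw\in E_j\setminus\{e\}$ such that $c_f$ is in the old list $L_f$ and is not discarded
at $w$. This bounds the new sum in (b) from above, and its expectation equals the old sum. For $g\in
E_i$, let $d_g$ be the number of edges $f=uw\in E_j\setminus\{e\}$ for which $w$ is an end of $g$. Then
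$d_g\leq 2\gamma_0q$ and $\sum_gd_g\leq q^2$. Let $Y_g\leq d_g$ count those of these edges at which the
pick of $g$ blocks $c_f$. By (a), $\E[Y_g]=O(d_g/q)$, and so $\sum_g\E[Y_g^2]=O(\gamma_0q^2)$.
Resampling the pick of $g$ changes $X_c$ by at most a constant times the sum of the old and new values
of $Y_g$. Each of the at most $q$ relevant coins changes $X_c$ by $O(1)$. Hence the Efron--Stein
inequality gives $\mathrm{Var}[X_c]=o(q^2)$.

It follows that $\Phi=\sum_c|X_c-\E X_c|$ has expectation $o(q^2)$. Since $c\mapsto c_f$ is a bijection
for each $f$, the pick of $g$ changes $\Phi$ by $O(d_g)$, while each of at most $q^2$ coins changes it
by $O(1)$. The squares of these bounds add up to $O(q^3)$. So with probability
$1-\exp(-\Omega(\sqrt q))$ we have $\Phi\leq\E\Phi+q^{7/4}=o(q^2)$. In that case $X_c\leq\E X_c+o(q)$ for
all but $o(q)$ colors $c$, and we remove the exceptional colors from $L_e$. There are at most $2M$ pairs
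$(u,j)$ for each $e$, so these removals preserve (a), and they can only decrease the sums in (b).

Each of our bad events has probability $\exp(-\Omega(\sqrt q))$. It depends only on picks and coins
within a bounded distance in $H$, which has maximum degree at most $q$, so it shares variables with
$q^{O(1)}$ other bad events. By the Local Lemma, some outcome of round $i$ avoids all of them. The
number of rounds is an absolute constant, so the error terms remain $o(1)$ throughout. \hfill $\Box$

\section{Concluding remarks}

Our value of $\Delta_0$ is very large, and the argument says nothing about the conjecture of Bernshteyn
and Kostochka for smaller degrees. A proof for all $\Delta$ would probably need a substitute for the
kernel method that works with correspondences.

The constant $\delta$ in Theorem \ref{thm:main2} is also surely far from the truth. It is natural to
ask whether Kahn's theorem \cite{Ka2} extends to this setting, that is, whether $\chidp$ is asymptotic
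to the chromatic index for all multigraphs. We do not know the answer even for bipartite multigraphs,
where the question is whether $(1+o(1))\Delta$ colors always suffice.

\end{document}
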